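\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title[Gap theorems and a counterexample for $\varphi$-CPE metrics]{Besse's conjecture under nonnegative curvature, gap theorems and a counterexample for $\varphi$-CPE metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Besse's CPE conjecture, in every dimension, for metrics with nonnegative sectional curvature, and for metrics with small traceless Ricci tensor and arbitrary Weyl tensor. Both results hold for the $\varphi$-CPE system of Colombo, Mari and Rigoli when the map $\varphi$ is harmonic, and they strengthen the gap theorem of these authors. Without harmonicity the $\varphi$-version of the conjecture is false: we construct counterexamples with arbitrarily pinched curvature, in every dimension and for every nonzero coupling constant. We also remove the volume growth assumption from conformal rigidity when the $\varphi$-scalar curvature is positive and the coupling is nonnegative.
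\end{abstract}

\maketitle

\section{Introduction}

On a compact manifold, the critical points of the total scalar curvature among metrics of unit volume and constant scalar curvature are described by the Critical Point Equation
\begin{equation}\label{CPE}\tag{CPE}
\Hess(w)-w\Big(\Ric-\frac{S}{m-1}\,g\Big)=T,
\end{equation}
see \cite{besse}. Throughout, $(M,g)$ is connected, without boundary and of dimension $m\ge3$, and $S$, $T$, $W$ are its scalar curvature, traceless Ricci tensor and Weyl tensor. By Obata's theorem \cite{obata}, Besse's conjecture takes the following form.

\begin{conjecture}\label{conj}
A compact manifold carrying a non-constant solution of \eqref{CPE} is a round sphere.
\end{conjecture}

The partial results closest to ours give the conjecture under any one of these assumptions:
\begin{itemize}
\item[i)] $w\ge-1$ (Hwang \cite{hwang});
\item[ii)] the curvature is harmonic (Yun--Chang--Hwang \cite{ych}), the metric is Bach flat (Qing--Yuan \cite{qy}), or $|T|$ is constant (Li--Yu \cite{ly});
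\item[iii)] $m=3$, and either $\Ric\ge0$ (He \cite{he}) or $\tr T^3\ge-S|T|^2/12$ \cite{ly};
\item[iv)] the sectional curvature is nonnegative and, in addition, $i_{\nabla w}W=0$ (Baltazar \cite{bal19}) or $\diver^4W\ge0$ (Yun--Hwang \cite{yh});
\item[v)] the pinching \eqref{old} below holds with $\varphi$ constant (Baltazar \cite{bal20}).
\end{itemize}

Colombo, Mari and Rigoli \cite{cmr} extended the problem by coupling $g$ with a smooth map $\varphi:M\to(N,g_N)$. Given $\alpha\in\R$, set
\[
\Ric^\varphi=\Ric-\alpha\varphi^*g_N,\qquad S^\varphi=S-\alpha|\di\varphi|^2,\qquad T^\varphi=\Ric^\varphi-\frac{S^\varphi}{m}g .
\]
The variational problem for $\int S^\varphi$ leads to the system
\begin{equation}\label{phCPE}\tag{$\varphi$-CPE}
\begin{cases}
\Hess(w)-w\big(\Ric^\varphi-\frac{S^\varphi}{m-1}g\big)=T^\varphi\\
(1+w)\tau(\varphi)=-\di\varphi(\nabla w),
\end{cases}
\end{equation}
where $\tau(\varphi)$ is the tension field. Their gap theorem \cite[Theorem 7]{cmr} states that a compact solution with $w$ non-constant is a round sphere if $\tau(\varphi)=0$ and
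\begin{equation}\label{old}
\sqrt{\frac{m-2}{2(m-1)}}\,|W^\varphi|+\sqrt{\frac m{m-1}}\,|T^\varphi|+\frac{\alpha|\di\varphi|^2}{m-2}\le\frac{S^\varphi}{2(m-1)}\qquad\text{on }M.
\end{equation}
Here the $\varphi$-Weyl tensor $W^\varphi$ is $W$ plus a Kulkarni--Nomizu product with $g$, so that $|W|\le|W^\varphi|$.

To state our first result, let $\{e_i\}$ be an orthonormal basis of eigenvectors of $T^\varphi$, with eigenvalues $\lambda_i$. Let $K_{ij}$ be the sectional curvature of $e_i\wedge e_j$, and put
\[
Q=\sum_{i<j}K_{ij}(\lambda_i-\lambda_j)^2,\qquad \mathcal W=\Big(\frac{m-2}{2(m-1)}|W|^2+\frac m{m-1}|T^\varphi|^2\Big)^{1/2}.
\]

\begin{theorem}\label{thm_Q}
Let $(M,g)$ be compact and satisfy \eqref{phCPE} with $w$ non-constant and $\tau(\varphi)=0$. If $Q\ge0$ on $\{w<-1\}$, then $(M,g)$ is a round sphere, and $\varphi$ is constant when $\alpha\ne0$. This applies, in particular, if on $\{w<-1\}$ either the sectional curvature is nonnegative, or $\alpha\ge0$ and
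\begin{equation}\label{new}
\mathcal W+\frac{\alpha|\di\varphi|^2}{(m-1)(m-2)}\le\frac{S^\varphi}{m-1}.
\end{equation}
\end{theorem}

\begin{corollary}
Conjecture \ref{conj} holds in every dimension for metrics with nonnegative sectional curvature.
\end{corollary}

For $\alpha\ge0$, condition \eqref{new} has a smaller left-hand side than \eqref{old} and twice its right-hand side, and it is needed only on part of $M$. Theorem \ref{thm_Q} also contains i), iii), iv) and v). For iii), note that when $m=3$ and $\varphi$ is constant, $Q=\frac S2|T|^2+3\tr T^3$, which is nonnegative if $\Ric\ge0$.

The proof follows the method of weighted Bochner formulas in \cite{amb,bal19,bal20,cmr,he,yh}. The new point is the weight $(1+w)^3$, for which all mixed terms cancel.

Yun and Hwang \cite{yh} point out that rigidity under positive Ricci curvature conditions is unknown. Our second result shows that a gap persists when nothing is assumed on the Weyl tensor or on the energy of $\varphi$.

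\begin{theorem}\label{thm_Ric}
There is $\eps_m>0$, depending only on $m$, with the following property. If $(M,g)$ is compact and satisfies \eqref{phCPE} with $w$ non-constant, $\tau(\varphi)=0$ and
\[
|T^\varphi|\le\eps_mS^\varphi\qquad\text{on }M,
\]
then $(M,g)$ is a round sphere, and $\varphi$ is constant when $\alpha\neq0$.
\end{theorem}

It is natural to ask whether Conjecture \ref{conj} extends to \eqref{phCPE} with no further assumption. It does not.

\begin{theorem}\label{thm_ex}
Let $m\ge3$, $\alpha\ne0$ and $\delta>0$. There exist a rotationally symmetric metric $g$ on $\Sph^m$, a compact Riemannian manifold $N^{m+1}$, a smooth map $\varphi:\Sph^m\to N$ and a non-constant solution $w$ of \eqref{phCPE} such that $g$ is not Einstein, $T^\varphi\not\equiv0$, and
\[
|T^\varphi|+|\alpha||\di\varphi|^2\le\delta S^\varphi .
\]
\end{theorem}

These metrics have $W=0$. For small $\delta$ they therefore have positive sectional curvature and satisfy \eqref{old} and \eqref{new}. So harmonicity cannot be dropped from Theorems \ref{thm_Q} and \ref{thm_Ric}, nor from \cite[Theorem 7]{cmr}. We do not settle Conjecture \ref{conj} itself, or its extension to harmonic $\varphi$, and our constant $\eps_m$ is not explicit.

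Finally, we consider conformal rigidity. Let $(M,g)$ be a complete solution of \eqref{phCPE} with $S^\varphi\ge0$, and let $\Omega\subset\{w>0\}$ be a connected open set with smooth boundary. Let $\tilde g$ be conformal to $g$, with $\tilde S^\varphi\ge S^\varphi$ on $\Omega$ and $\tilde g=g$ on $\partial\Omega$. By \cite[Corollary 5]{cmr}, if $\liminf_{r\to\infty}r^{-2}|B_r\cap\Omega|=0$, then
\begin{equation}\label{conf}
\tilde g\ge g\ \text{ on }\Omega,\qquad H_{\tilde g}\le H_g\ \text{ on }\partial\Omega,\qquad\text{both strictly unless }\tilde g\equiv g,
\end{equation}
where $H$ is the mean curvature in the inward direction.

\begin{theorem}\label{thm_conf}
Let $(M,g)$ be complete and satisfy \eqref{phCPE} with $\alpha\ge0$ and $S^\varphi>0$. Then each connected component of $\{w>-1\}$ has diameter in $M$ at most
\[
\pi\sqrt{\frac{4m+8}{4m-1}}\,\sqrt{\frac{m(m-1)}{S^\varphi}} .
\]
Consequently, \eqref{conf} holds with no assumption on volume growth.
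\end{theorem}

Both sign conditions are needed, see Remark \ref{rem_sharp}.

\section{Proof of Theorem \ref{thm_Q}}

We work in local orthonormal frames and sum over repeated indices. Our sign convention is that $R_{ijij}$ is a sectional curvature, so $f_{ijk}-f_{ikj}=f_tR_{tijk}$.

By \cite[Proposition 12]{cmr}, $S^\varphi$ is constant, and it is positive if $M$ is compact and $w$ is non-constant. We rescale so that $S^\varphi=m(m-1)$, and from now on we write
\[
f=1+w,\qquad T=T^\varphi,\qquad E=\alpha\varphi^*g_N .
\]
Then \eqref{phCPE} reads
\begin{equation}\label{sys}
\begin{gathered}
\Ric=(m-1)g+T+E,\qquad \Hess(f)=fT+(1-f)g,\\
f\tau(\varphi)+\di\varphi(\nabla f)=0 .
\end{gathered}
\end{equation}
In particular $\Delta f=m(1-f)$. The set $\{f=0\}$ has empty interior, because $\Hess(f)=g$ there. The contracted Bianchi identity gives $\diver T=-\alpha\langle\tau(\varphi),\di\varphi\rangle_N$. On a compact manifold, integration of $\diver(T\nabla f)$ then gives \cite[Lemma 13]{cmr}
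\begin{equation}\label{KW}
\int_M f\big(|T|^2+\alpha|\tau(\varphi)|^2\big)=0 .
\end{equation}
Set $C_{ijk}=T_{ij,k}-T_{ik,j}$ and $Y_k=C_{ijk}T_{ij}$.

\begin{lemma}\label{lem_cubic}
On any open set where $\tau(\varphi)=0$,
\begin{equation}\label{cubic}
\diver\Big(\frac12f^3\nabla|T|^2+2f^3Y\Big)=f^3\big(|\nabla T|^2+|C|^2+4Q\big)-3mf^2|T|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Note that $Q=R_{ik}T_{it}T_{tk}+R_{tijk}T_{tk}T_{ij}$. As $\diver T=0$, the Ricci identity gives $T_{ij}T_{ik,jk}=Q$. With $D=C_{ijk,k}T_{ij}$ we thus have
\begin{equation}\label{b1}
\frac12\Delta|T|^2=|\nabla T|^2+Q+D,\qquad \diver Y=D+\frac12|C|^2 .
\end{equation}
Put $Z=T-g$, so that $\Hess(f)=fZ+g$. Commuting third derivatives of $f$ yields
\[
fC_{ijk}=f_tR_{tijk}-f_kZ_{ij}+f_jZ_{ik}.
\]
We take the divergence in $k$ and contract with $T_{ij}$:
\begin{equation}\label{b2}
\begin{split}
fD+\langle Y,\nabla f\rangle={}&f_{tk}R_{tijk}T_{ij}+f_tR_{tijk,k}T_{ij}+f_{jk}Z_{ik}T_{ij}\\
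&-|T|^2\Delta f-\tfrac12\langle\nabla f,\nabla|T|^2\rangle .
\end{split}
\end{equation}
By the second Bianchi identity,
\[
R_{tijk,k}=R_{jt,i}-R_{ji,t}=-C_{jit}+\alpha(\varphi^a_{ji}\varphi^a_t-\varphi^a_{jt}\varphi^a_i).
\]
The last equation in \eqref{sys} gives $\varphi^a_tf_t=0$, hence $\varphi^a_{jt}f_t=-\varphi^a_tf_{tj}$. Therefore
\[
f_tR_{tijk,k}T_{ij}=-\langle Y,\nabla f\rangle+f_{jk}E_{ik}T_{ij}.
\]
Since $Z+E=\Ric-mg$, the first three terms on the right of \eqref{b2} add up to
\[
f_{tk}\big(R_{tijk}T_{ij}+R_{ik}T_{it}\big)-mf|T|^2-\langle Y,\nabla f\rangle .
\]
The tensor in parentheses is trace free, so its product with $f_{tk}$ is $fQ$. Using $\Delta f=m(1-f)$, we arrive at
\begin{equation}\label{b3}
fD+2\langle Y,\nabla f\rangle+\tfrac12\langle\nabla f,\nabla|T|^2\rangle=fQ-m|T|^2 .
\end{equation}
By \eqref{b1}, the left-hand side of \eqref{cubic} equals
\[
f^3\big(|\nabla T|^2+|C|^2+Q\big)+3f^2\Big(fD+2\langle Y,\nabla f\rangle+\tfrac12\langle\nabla f,\nabla|T|^2\rangle\Big),
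\]
and \eqref{b3} concludes the proof.
\end{proof}

For constant $\varphi$, identities \eqref{b1} and \eqref{b3} appear in \cite{yh}, where they are integrated over $M$ with a quadratic weight. The next estimate is a form of the Huisken--Okumura inequality used by Bour and Catino, see \cite{cat}. We include the short proof.

\begin{lemma}\label{lem_alg}
If $\alpha\ge0$, then $Q\ge\big(m-\mathcal W-\frac{\alpha|\di\varphi|^2}{(m-1)(m-2)}\big)|T|^2$.
\end{lemma}

\begin{proof}
In this proof all sums are written out. The decomposition of the curvature tensor gives
\[
K_{ij}=1+W_{ijij}+\frac{\lambda_i+\lambda_j+E_{ii}+E_{jj}}{m-2}-\frac{\tr E}{(m-1)(m-2)} .
\]
Set $y_i=\lambda_i^2-|T|^2/m$ and, for $i\ne j$,
\[
b_{ij}=\lambda_i\lambda_j+\frac{y_i+y_j}{m-2}+\frac{|T|^2}{m(m-1)} .
\]
Both $(b_{ij})$ and $(W_{ijij})$ have zero row sums. It follows that
\[
\sum_{i\ne j}b_{ij}^2+\frac m{m-2}\sum_iy_i^2=\frac{m-2}{m-1}|T|^4
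\]
and
\[
Q=m|T|^2-\sum_{i\ne j}W_{ijij}b_{ij}+\frac m{m-2}\sum_i\big(\lambda_iy_i+E_{ii}\lambda_i^2\big)-\frac{|T|^2\tr E}{(m-1)(m-2)} .
\]
Now use $E\ge0$, the bound $\sum_{i\ne j}W_{ijij}^2\le\frac12|W|^2$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Q}]
The function $\min\{f,0\}^3$ is of class $C^2$. We may therefore integrate \eqref{cubic} over $\{f<0\}$ with no boundary term, and obtain
\begin{equation}\label{int}
\int_{\{f<0\}}\Big[|f|^3\big(|\nabla T|^2+|C|^2+4Q\big)+3mf^2|T|^2\Big]=0 .
\end{equation}
If $Q\ge0$ on $\{f<0\}$, then $T=0$ there. By \eqref{KW}, $T=0$ on $\{f>0\}$ too, hence on $M$. Thus $\Hess(w)=-wg$, and $(M,g)$ is the unit sphere by \cite{obata}. In particular $\alpha|\di\varphi|^2=S-S^\varphi=0$. Finally, $Q\ge0$ is clear when the sectional curvature is nonnegative, and it follows from Lemma \ref{lem_alg} under \eqref{new}.
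\end{proof}

\begin{remark}
For the vacuum static equation $\Hess(f)=fT-fg$, with $\varphi$ constant, the same computation gives \eqref{cubic} without its last term. Integrate over $\{f>0\}$ and over $\{f<0\}$. It follows that a compact vacuum static space with $S>0$ and nonnegative sectional curvature has parallel Ricci tensor, and is round if the curvature is positive. This removes the assumption $\diver^4W\ge0$ from \cite[Theorems 1.1 and 1.2]{yh}. The static cylinder $\Sph^1\times\Sph^{m-1}$ satisfies \eqref{new} with equality.
\end{remark}

\section{Proof of Theorem \ref{thm_Ric}}

We first turn \eqref{int} into an integral gap.

\begin{lemma}\label{lem_int}
Let $M$ be compact, $\varphi$ constant and $T\not\equiv0$. Suppose that $\|\psi\|^2_{2m/(m-2)}\le C_S\int(|\nabla\psi|^2+\psi^2)$ for all Lipschitz functions $\psi$. Then $4C_S\|\mathcal W\|_{m/2}\ge1$.
\end{lemma}

\begin{proof}
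Let $\psi=|f|^{3/2}|T|$ on $\{f<0\}$ and $\psi=0$ elsewhere. By \eqref{KW}, $\psi\not\equiv0$. On $\{f<0\}$ we have $\Delta|f|=-m(1+|f|)$, so integration by parts and Kato's inequality give
\[
\int_M|\nabla\psi|^2\le\int_{\{f<0\}}\Big[|f|^3|\nabla T|^2+\frac{3m}2\big(f^2+|f|^3\big)|T|^2-\frac34|f||\nabla f|^2|T|^2\Big].
\]
Combining this with \eqref{int} and Lemma \ref{lem_alg}, we get
\[
\int_M\Big(|\nabla\psi|^2+\frac{5m}2\psi^2\Big)\le4\int_M\mathcal W\psi^2 .
\]
The claim follows from H\"older's inequality.
\end{proof}

We shall use Anderson's $\eps$-regularity theorem \cite{and}. Let $\omega_m$ be the volume of the Euclidean unit ball. There are $\delta,\eta\in(0,1)$, depending only on $m$, such that the following holds. If a complete manifold satisfies $|\Ric|\le\delta$ and $|B_1(x)|\ge(1-\delta)\omega_m$, then $B_\eta(x)$ carries harmonic coordinates in which the metric is uniformly equivalent to the Euclidean one and uniformly bounded in $C^{1,1/2}$.

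\begin{proof}[Proof of Theorem \ref{thm_Ric}]
As in the previous section, it is enough to prove that $T\equiv0$. Suppose that there is a sequence of normalized solutions $(M_i,g_i,\varphi_i,w_i)$, with $\varphi_i$ harmonic, such that $T_i\not\equiv0$ and $\sup|T_i|\to0$. We pass to subsequences freely.

\smallskip\noindent\textbf{Step 1: the maps are constant.}
Let $p_i$ be a minimum point of $f_i$. By \eqref{KW}, $f_i(p_i)<0$. Hence $\Hess(f_i)=g_i+f_i(T_i-g_i)$ is positive definite at $p_i$, and the flow of $-\nabla f_i$ contracts a neighbourhood of $p_i$ to $p_i$. As $\di\varphi_i(\nabla f_i)=0$, the map $\varphi_i$ is constant near $p_i$. A harmonic map that is constant on an open set is constant \cite{sam}. Thus $\Ric_{g_i}=(m-1)g_i+o(1)$ uniformly, and the diameters are bounded.

Put $u_i=w_i/w_i(p_i)$ and $d_i=\mathrm{dist}(p_i,\cdot)$. Since $w_i(p_i)<-1$,
\[
|\Hess(u_i)+u_ig_i|\le(1+|u_i|)|T_i|,\qquad u_i(p_i)=1,\qquad\nabla u_i(p_i)=0 .
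\]
Integration along minimizing geodesics from $p_i$ gives, for some $\eps_i\to0$,
\begin{equation}\label{cos}
|u_i-\cos d_i|\le\eps_i,\qquad|\nabla u_i+\sin d_i\,\nabla d_i|\le\eps_id_i\quad\text{a.e.}
\end{equation}

\smallskip\noindent\textbf{Step 2: the volume is almost maximal.}
Let $v(r)$ be the volume of a ball of radius $r$ in the unit sphere. Fix $r_0$ such that $m^2r_0^2\le\delta$ and $v(r)\ge(1-\delta/2)\omega_mr^m$ for $r\le r_0$. Let $r_i\in(0,r_0]$ be the largest number such that
\[
|B_r(p_i)|\ge(1-\delta)\omega_mr^m\qquad\text{for all }r\le r_i .
\]
We may assume $r_i\to\rho\in[0,r_0]$. Write $\sn t=\rho^{-1}\sin(\rho t)$, with $\sn t=t$ if $\rho=0$.

Let $\mu_i$ be the push-forward under $d_i/r_i$ of the volume measure of $r_i^{-2}g_i$. By Bishop's inequality $\mu_i\le m\omega_mt^{m-1}\di t$, so $\mu_i$ converges weakly to a measure $A(t)\di t$. Test $\Delta u_i=-mu_i$ against $\chi(d_i/r_i)$, with $\chi\in C^\infty_c(0,\infty)$. By \eqref{cos}, in the limit
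\[
\int_0^\infty\big(\chi'\sn+m\chi\sn'\big)A\,\di t=0 .
\]
Hence $A=c\sn^{m-1}$ on $(0,\pi/\rho)$ for a constant $c$. Anderson's theorem applies to $r_i^{-2}g_i$ at $p_i$. It shows that $\mu_i([0,t])/(\omega_mt^m)\to1$ as $t\to0$, uniformly in $i$. Therefore $c=m\omega_m$, and
\[
\lim_{i\to\infty}r_i^{-m}|B_{r_i}(p_i)|=m\omega_m\int_0^1\sn^{m-1}\ge(1-\delta/2)\omega_m .
\]
By maximality, $r_i=r_0$ for large $i$. So $\rho=r_0$, and the formula for $A$ gives $\liminf|M_i|\ge|\Sph^m|$.

\smallskip\noindent\textbf{Step 3: conclusion.}
By the Bishop--Gromov inequality, all balls of radius $r_0$ in $M_i$ have volume at least $v(r_0)-o(1)$. Anderson's theorem then applies at every point. Hence $(M_i,g_i)$ subconverges in $C^1$, in harmonic charts, to a metric with $\Ric=(m-1)g$ and volume at least $|\Sph^m|$. The limit is smooth by elliptic regularity, so it is the unit sphere.

In harmonic charts $g^{ab}\partial_a\partial_bg_{jk}=-2R_{jk}+\mathcal Q(g,\partial g)$, with $\mathcal Q$ quadratic in $\partial g$. The right-hand sides converge uniformly, so the metrics converge strongly in $W^{2,p}_{\rm loc}$ for every $p<\infty$. Thus $\|\mathcal W_i\|_{m/2}\to0$, while the Sobolev constants stay bounded. This contradicts Lemma \ref{lem_int}.
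\end{proof}

\section{Proof of Theorem \ref{thm_ex}}

We first construct $g$ and $f$, and then build a target manifold that realizes the resulting tensor $E$. The main difficulty lies on $\{f=0\}$, where \eqref{sys} forces $\di\varphi(\nabla f)=0$. There the radial profile of $\varphi$ will be a plane curve with a cusp.

\smallskip\noindent\textbf{Step 1: the ansatz.}
Let $g_0$ be the unit metric on $\Sph^{m-1}$. Given a smooth function $P(s)$ with $P'(0)=0$, define $U$, $\theta$ and, up to a constant factor, $h$ by
\begin{equation}\label{ans}
U=P-(s-1)^2,\qquad\theta=\frac{P'}{2s},\qquad\frac{h'}h=\frac1U\Big(1-s-\frac{s\theta}{m-1}\Big).
\end{equation}
Where $U>0$, consider $g=U^{-1}\di s^2+h^2g_0$ and $f=s$. The eigenvalues of $\Hess(f)$ are $U'/2$ and $Uh'/h$. So $\Hess(f)=fT+(1-f)g$, where $T$ is the trace free tensor with radial eigenvalue $\theta$ and tangential eigenvalue $-\theta/(m-1)$. We \emph{define}
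\[
E=\Ric-(m-1)g-T=\xi\,U^{-1}\di s^2+\Psi g_0 .
\]
The divergence of the equation for $\Hess(f)$ gives $f\diver T=E(\nabla f,\cdot)$. The Bianchi identity then gives $f(\diver E-\frac12\di\tr E)+E(\nabla f,\cdot)=0$. In components,
\begin{gather}
\xi=s\Big(\theta'+m\theta\frac{h'}h\Big),\label{xi}\\
(m-1)\Psi'=(h^2\xi)'+h^2\xi\,\omega,\qquad\text{where }\ \omega=\frac2s+2(m-2)\frac{h'}h .\label{Psi}
\end{gather}
The formulas for the Ricci tensor of a warped product also give
\begin{equation}\label{Psi2}
\Psi=(m-2)\big(1-Uh'^2-h^2\big)+\frac{h^2(2\theta+\xi)}{m-1}.
\end{equation}
The choice $P\equiv4$ produces the unit sphere, with $s\in[-1,3]$, $U_0=(s+1)(3-s)$ and $h_0=\sqrt{U_0}/2$. We denote by $\omega_0$ the corresponding function $\omega$.

Let $\gamma(s)$ be a curve in a surface $(B,g_B)$, and let $V>0$ be a function on $B$. Consider the map $\varphi(s,z)=(\gamma(s),z)$ into $(B\times\Sph^{m-1},g_B+Vg_0)$. It solves $f\tau(\varphi)+\di\varphi(\nabla f)=0$ if and only if, for $s\neq0$,
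\begin{equation}\label{map}
U\nabla_s\gamma'+\Big(\frac Us+m(1-s)\Big)\gamma'=\frac{m-1}{2h^2}\nabla V(\gamma).
\end{equation}
The product of \eqref{map} with $2h^2\gamma'$ is exactly \eqref{Psi} for the pair $(U|\gamma'|^2,V\circ\gamma)$ in place of $(\xi,\Psi)$.

\smallskip\noindent\textbf{Step 2: an exact solution near $s=0$.}
Let $V_0(x,y)=x+xy$ on the Euclidean plane. For small parameters $\eps,\theta_0$, consider the system
\begin{equation}\label{loc}
\begin{gathered}
U'=2(s\theta+1-s),\qquad\frac{\bar h'}{\bar h}=\frac1U\Big(1-s-\frac{s\theta}{m-1}\Big),\qquad\gamma'=sq,\\
\theta'=-m\theta\frac{\bar h'}{\bar h}+\eps\,sU\,q\cdot q,\qquad sq'+2q=G:=\frac{\nabla V_0(\gamma)}{\bar h^2U}-\frac{ms(1-s)}Uq,
\end{gathered}
\end{equation}
with $X=(U,\theta,\bar h,\gamma)$ equal to $(3,\theta_0,1,0)$ at $s=0$. For $h=h(0)\bar h$, these are equations \eqref{ans}, \eqref{xi} and \eqref{map} with
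\begin{equation}\label{V}
\xi=\eps U|\gamma'|^2,\qquad V=\frac{2h(0)^2}{m-1}V_0+\text{const}.
\end{equation}
Write the last equation of \eqref{loc} as $q(s)=\int_0^1t\,G(ts)\,\di t$, and the others in the usual integral form. For small $\rho$ this defines a contraction on a closed set of bounded holomorphic functions on $\{|s|<\rho\}$, in the norm $\sup|X|+\sqrt\rho\,\sup|q|$. So there is a solution, real analytic in $(s,\eps,\theta_0)$, and $q(0)=(1/6,0)$. Fix $a>0$ such that, for all small parameters, the solution exists with $q\ne0$ on $[-2a,2a]$.

We claim that $\gamma=(x,y)$ is injective near $0$. In the variable $t$ given by $\di t=\di s/(\bar h\sqrt U)$ and $t(0)=0$, equation \eqref{map} becomes
\[
\ddot\gamma+\frac{\dot F}F\dot\gamma=(1+y,\,x),\qquad F=s\bar h^{m-2}=\sqrt3\,t\big(1+\beta t+O(t^2)\big),\qquad\beta=\frac{m-1}{\sqrt3}.
\]
Comparing coefficients, we find
\[
x=\frac{t^2}4-\frac{\beta t^3}{18}+O(t^4),\qquad y=\frac{t^4}{64}-\frac{17\beta t^5}{3600}+O(t^6),\qquad y-\frac{x^2}4=\frac{\beta t^5}{450}+O(t^6).
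\]
Thus $x$ is strictly monotone on each side of $0$, and the two branches lie on opposite sides of the parabola $y=x^2/4$. This proves the claim.

\smallskip\noindent\textbf{Step 3: the first order deformation.}
The function $\frac12sU_0\omega_0=U_0+(m-2)s(1-s)$ is a quadratic polynomial, positive at $0$ and negative at $-1$ and $3$. Hence on each of $(-1,0)$ and $(0,3)$ the function $\omega_0$ changes sign exactly once, from positive to negative. Decrease $a$ so that these two zeros lie outside $[-2a,2a]$. Let $\gamma_0$ be the curve of Step 2 for $\eps=\theta_0=0$.

There is $\xi_1\in C^\infty([-1,3])$, positive except at $s=0$ and equal to $U_0|\gamma_0'|^2$ on $[-2a,2a]$, such that
\begin{equation}\label{mom}
\int_{-1}^0h_0^2\xi_1\omega_0=1,\qquad\int_0^3h_0^2\xi_1\omega_0=-1,\qquad\int_{-1}^3\frac{h_0^m\xi_1}s=0 .
\end{equation}
Indeed, start from any positive extension of $U_0|\gamma_0'|^2$. The first two conditions are achieved by adding nonnegative bump functions supported where $\omega_0>0$ or where $\omega_0<0$. For the third, add a nonnegative function orthogonal to $h_0^2\omega_0$ and supported near one of the two zeros of $\omega_0$. One zero lies in $s<0$ and the other in $s>0$, so we can change the third integral by any amount.

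Define
\[
\theta_1=h_0^{-m}\int_{-1}^s\frac{h_0^m\xi_1}t\,\di t,\qquad P_1=2\int_0^st\,\theta_1\,\di t,\qquad(m-1)\Psi_1=h_0^2\xi_1+\int_{-1}^sh_0^2\xi_1\omega_0 .
\]
By \eqref{mom}, $\theta_1$ is smooth on $[-1,3]$, vanishes at the endpoints and is negative inside. We extend it smoothly to $\R$. The last integral above equals $0,1,0$ at $s=-1,0,3$, and it first increases and then decreases on each of the two subintervals. So $\Psi_1>0$ on $(-1,3)$. Moreover, $\Psi_1$ has simple zeros at the endpoints, where $\Psi_1'=(h_0^2)'\xi_1$.

We need one free parameter. The functions $h_0^m/s$ and $h_0^2\omega_0$ are linearly independent on $(2a,3)$, so there is $\tilde\xi\in C_c^\infty(2a,3)$ with
\[
\int h_0^m\tilde\xi/s=0,\qquad\int h_0^2\tilde\xi\omega_0=1 .
\]
Let $P_{1,\zeta}$ be obtained as above from $\xi_1+\zeta\tilde\xi$. It coincides with $P_1$ for $s\le2a$.

\smallskip\noindent\textbf{Step 4: the metric.}
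Let $P^{\rm loc}_\eps=U+(s-1)^2$ come from Step 2 with $\theta_0=\eps\theta_1(0)$. Differentiating \eqref{loc} at $\eps=0$, we see that $P^{\rm loc}_\eps=4+\eps P_1+O(\eps^2)$ on $[-2a,2a]$. Put
\[
s_\pm=1\pm\sqrt{4+\eps P_{1,\zeta}(1\pm2)} .
\]
Choose diffeomorphisms $\sigma$ of $\R$, smooth in $(\eps,\zeta)$, such that $\sigma(s_\pm)=1\pm2$, $\sigma=\mathrm{id}$ on $[-2a,2a]$, and $\sigma=\mathrm{id}$ when $\eps=0$. Take $\chi\in C_c^\infty(-2a,2a)$ with $\chi=1$ on $[-a,a]$, and set
\[
P=4+\eps P_{1,\zeta}\circ\sigma+\chi\cdot\big(P^{\rm loc}_\eps-4-\eps P_1\big).
\]
Then $P=4+\eps P_{1,\zeta}+O(\eps^2)$ smoothly, and $P=P^{\rm loc}_\eps$ on $[-a,a]$. For small parameters, $U$ is positive on $(s_-,s_+)$ with simple zeros at $s_\pm$, and $\theta(s_\pm)=0$. Hence $\theta/U$ is smooth on $[s_-,s_+]$, jointly with the parameters.

By \eqref{ans}, $(\log(h^2/U))'=-\frac{2m}{m-1}s\theta/U$. So $h^2/U$ is smooth and positive up to the endpoints, and we normalize it to equal $(1-s_-)^{-2}$ at $s_-$. Near each endpoint, $s$ extends as a smooth even function, and $h$ as a smooth odd function, of the distance from it. Thus $g$ closes up smoothly at $s_\pm$ exactly when $Uh'^2=1$ there. By \eqref{Psi2}, this means $\Psi(s_\pm)=0$. At $s_-$ it holds by our normalization.

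By \eqref{xi}, $\xi/\eps$ is smooth in $(s,\eps,\zeta)$, and it equals $\xi_1+\zeta\tilde\xi$ at $\eps=0$. On $[-a,a]$ it equals $s^2U|q|^2$. So it is positive on $[s_-,s_+]\setminus\{0\}$ for small parameters. By \eqref{Psi}, $\Psi/\eps$ is also smooth, and by \eqref{mom} we have $(m-1)\Psi(s_+)/\eps=\zeta$ at $\eps=0$. The implicit function theorem gives $\zeta=\zeta(\eps)$, with $\zeta(0)=0$, for which $\Psi(s_+)=0$. With this choice $\Psi/\eps\to\Psi_1$ smoothly, so $\Psi/\eps>0$ on $(s_-,s_+)$.

We have obtained, for small $\eps\ne0$, a smooth metric $g$ and a smooth function $f$ on $\Sph^m$. The tensor $E/\eps$ is smooth and positive definite off $\{s=0\}$, including at the poles, where it equals $(\xi/\eps)g$. Moreover $|T|+|E|=O(\eps)$.

\smallskip\noindent\textbf{Step 5: the target.}
Fix a small $\eps$ with the sign of $\alpha$. Let $\gamma$ be the curve of Step 2, and choose the constant in \eqref{V} so that $V(0)=\Psi(0)/\eps>0$. Near $s=0$, the functions $V\circ\gamma$ and $\Psi/\eps$ have the same derivative, by \eqref{Psi} and the end of Step 1. So they coincide.

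Choose $b\in(0,a/3)$ such that $\gamma$ is injective on $[-3b,3b]$. Let $B$ be the union of two thin rectangles $\{b<\pm s<3b,\ |n|<\eta\}$, in Fermi coordinates $(s,n)$ along $\gamma$, and of a thin neighbourhood of $\gamma([-b,b])$. By injectivity, we may assume that the rectangles are disjoint and meet this neighbourhood only where $|s|<3b/2$. We may also assume $V>0$ on $B$. On the rectangles the Euclidean metric is
\[
g_B=\frac{\xi}{\eps U}J(s,n)^2\di s^2+\di n^2,\qquad J(s,0)=1 .
\]
The tangential component of \eqref{map} is \eqref{Psi}, and the normal component is
\[
-\frac\xi\eps\,\partial_nJ=\frac{m-1}{2h^2}\,\partial_nV\qquad\text{at }n=0 .
\]
Both remain true if we multiply $J-1$ and $V-\Psi/\eps$ by the same function of $s$. We use a cut-off equal to $1$ for $|s|\le3b/2$ and to $0$ for $|s|\ge2b$. After this change, the metric $g_B+Vg_0$ equals $E/\eps+\di n^2$ where $2b<|s|<3b$.

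Along this region, glue to $B\times\Sph^{m-1}$ the manifold
\[
\big(\Sph^m\cap\{|s|>2b\}\big)\times(-\eta,\eta)\qquad\text{with the metric }E/\eps+\di n^2 .
\]
We obtain a Riemannian manifold $N_0$ of dimension $m+1$. Define $\varphi:\Sph^m\to N_0$ as $(\gamma(s),z)$ for $|s|<3b$, and as the inclusion of $\{n=0\}$ for $|s|>2b$. This map is smooth and pulls the metric back to $E/\eps$. On the added part, the tangential component of \eqref{map} is again \eqref{Psi} and the normal one is trivial. So $f\tau(\varphi)+\di\varphi(\nabla f)=0$ away from the poles and from $\{s=0\}$, and everywhere by continuity.

Take a compact domain with smooth boundary in $N_0$ that contains the image of $\varphi$ in its interior. Let $N$ be its double, with any metric that agrees with the given one near the image. Finally, multiply this metric by $\eps/\alpha>0$. Then $\alpha\varphi^*g_N=E$, so $S^\varphi=m(m-1)$, $T^\varphi=T$, and $w=s-1$ solves \eqref{phCPE}.

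We have $|T^\varphi|+|\alpha||\di\varphi|^2=O(\eps)$ and $\theta(0)=\eps\theta_1(0)\ne0$. At $s=0$, the radial and tangential Ricci eigenvalues differ by $\frac m{m-1}\theta-\Psi/h^2$. This is nonzero because $\theta/\eps<0<\Psi/\eps$ there. Hence $g$ is not Einstein. \qed

\section{Proof of Theorem \ref{thm_conf}}

We use a Myers-type argument in a conformal metric, in the spirit of Fischer-Colbrie \cite{fc} and Shen--Ye \cite{sy}. We normalize as in \eqref{sys}. Let $\mathcal D$ be a component of $\{f>0\}$, and put $\hat g=f^{-2/m}g$ on $\mathcal D$. The exponent is chosen so that the terms in $1/f$ cancel in the next lemma.

\begin{lemma}\label{lem_myers}
A $\hat g$-geodesic segment in $\mathcal D$ that minimizes among nearby curves has $g$-length at most $L_m=\pi\sqrt{(4m+8)/(4m-1)}$.
\end{lemma}

\begin{proof}
Parametrize the segment by $g$-arclength $t\in[0,L]$, with unit tangent $e$, and let $\ell=\log f$. The geodesic equation is $\nabla_ee=-\frac1m\nabla^\perp\ell$, so $\Hess(\ell)(e,e)=\ell''+\frac1m|\nabla^\perp\ell|^2$. The formula for the conformal change of the Ricci tensor becomes
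\[
\widehat{\Ric}(e,e)=\Ric(e,e)+\frac{m-2}m\ell''+\frac1m\Delta\ell .
\]
By \eqref{sys} and $E\ge0$,
\[
\Ric\ge\Hess(\ell)+\di\ell\otimes\di\ell+\Big(m-\frac1f\Big)g,\qquad\Delta\ell=\frac mf-m-|\nabla\ell|^2 .
\]
Therefore
\[
\widehat{\Ric}(e,e)\ge(m-1)\Big(1+\frac2m\ell''+\frac1m\ell'^2\Big).
\]
Let $\psi(0)=\psi(L)=0$, and insert $f^{-1/(2m)}\psi$ in the traced second variation formula for $\hat g$. Integrating by parts, we get
\begin{align*}
0&\le\int_0^L\Big[\Big(\psi'-\frac{\ell'\psi}{2m}\Big)^2-\Big(1+\frac2m\ell''+\frac1m\ell'^2\Big)\psi^2\Big]\\
&=\int_0^L\Big[\psi'^2+\frac3m\ell'\psi\psi'-\frac{4m-1}{4m^2}\ell'^2\psi^2-\psi^2\Big]\le\int_0^L\Big[\frac{4m+8}{4m-1}\psi'^2-\psi^2\Big].
\end{align*}
It remains to take $\psi=\sin(\pi t/L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_conf}]
Suppose that $o,p\in\mathcal D$ and $L_m<L<\mathrm{dist}_g(o,p)$. Choose $R>\mathrm{dist}_g(o,p)+1$ so large that $o$ and $p$ are joined in $\mathcal D\cap B_R(o)$. On the compact set $\overline{\mathcal D}\cap\overline{B_R(o)}$, the weight $f^{-1/m}$ is lower semicontinuous and bounded below by a positive constant. So there is a curve $c$ from $o$ to $p$ in this set that minimizes $\int f^{-1/m}\di t$, where $t$ is $g$-arclength. Clearly $f(c(t))>0$ for almost every $t$. By Lemma \ref{lem_myers}, there must be $t_0\in(0,L]$ such that $f$ vanishes at $z=c(t_0)\in B_R(o)$. We show that $c$ can be shortened near $z$.

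Suppose that $\nabla f(z)\ne0$. Near $z$, use $f$ as a coordinate and write $g=|\nabla f|^{-2}\di f^2+g_f$. The metrics $f^{-2/m}g_f$ are strictly decreasing in $f$ for small $f>0$. Take $t_1<t_0<t_2$ close to $t_0$ and $\delta>0$ with $f(c(t_1)),f(c(t_2))>\delta$. Replacing the coordinate $f$ by $\max\{f,\delta\}$ along $c|_{[t_1,t_2]}$ strictly decreases the $\hat g$-length.

Suppose that $\nabla f(z)=0$. Since $\Hess(f)=g$ at $z$, we have $f=(\frac12+o(1))r^2$, where $r$ is the distance from $z$. So $\hat g$ is asymptotic at $z$ to the cone $\di\hat r^2+(1-\frac2m)^2\hat r^2g_0$. In this cone, two points at distance $\hat r$ from the vertex are joined by a curve that avoids the vertex and has length at most $2\hat r\sin(\frac\pi2(1-\frac2m))$. A curve through the vertex has length at least $2\hat r$. So $c$ can again be shortened.

This contradiction proves the diameter bound. Every connected open set $\Omega\subset\{w>0\}$ is therefore relatively compact, and \cite[Corollary 5]{cmr} gives \eqref{conf}.
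\end{proof}

\begin{remark}\label{rem_sharp}
Without a volume assumption, \eqref{conf} can fail if $S^\varphi=0$ or if $\alpha<0$.

For $S^\varphi=0$, take $M=\R^m$, $\varphi$ constant, $w=1$ and $\Omega=\{|x|>1\}$. With $u=(1+|x|^{2-m})/2$, the metric $\tilde g=u^{4/(m-2)}g$ is scalar flat, equals $g$ on $\partial\Omega$, and is smaller than $g$ in $\Omega$.

For $\alpha<0$, let $M$ be hyperbolic space. Let $w$ be a small positive radial solution of $\Delta w=-\lambda w$, with $0<\lambda\le(m-1)^2/4$. Set
\[
T=\frac{\Hess(w)+\frac\lambda mwg}{1+w},\qquad g_N=\frac1\alpha\Big(\Ric-\frac{(m-1)\lambda}mg-T\Big)>0,\qquad\varphi=\mathrm{id}.
\]
Then $S^\varphi=(m-1)\lambda>0$ and the first equation of \eqref{phCPE} holds. The second follows from $f\diver T=E(\nabla f,\cdot)$ and $\diver T=-\alpha\langle\tau(\varphi),\di\varphi\rangle_N$, since $\di\varphi$ is invertible. Let $\Omega$ be the exterior of a ball, and let $u<1$ be the decaying radial harmonic function with boundary value $1$. Then $\tilde g=u^{4/(m-2)}g$ is smaller than $g$, although $\tilde S^\varphi=u^{-4/(m-2)}S^\varphi>S^\varphi$.
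\end{remark}

\end{document}
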